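# On the integrated error terms for the zeta-function and the divisor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give shorter proofs of Ivić's results on the remainder $R(T)$ in $\int_0^TE^*(t)\,dt=3\pi T/4+R(T)$, where $E^*$ compares the error terms in the mean square of $|\zeta(\frac12+it)|$ and in the divisor problem. The results are
$$R(T)\ll T^{593/912+\varepsilon},\qquad \int_0^TR^2(t)\,dt=T^2P_3(\log T)+O(T^{11/6+\varepsilon}),\qquad \int_0^TR^4(t)\,dt\ll T^{3+\varepsilon}.$$
One application of Poisson's formula replaces the explicit formulas of Atkinson type. The first exponent is lowered to $809/1248$.

## 1. Introduction and statement of results

This note concerns the comparison, made by A. Ivić in [4], between the error terms
$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\qquad E(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\Big(\log\frac T{2\pi}+2\gamma-1\Big).$$
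Their resemblance is displayed by Atkinson's formula [1]. Jutila [5] found that the closer companion of $E$ is
$$\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x)=\tfrac12\sum_{n\le4x}(-1)^nd(n)-x(\log x+2\gamma-1),$$
the second expression being due to Meurman [6]. The main terms cancel in the difference
$$E^*(t):=E(t)-2\pi\Delta^*\Big(\frac t{2\pi}\Big)=\int_0^t|\zeta(\tfrac12+iy)|^2dy-\pi\sum_{\pi n/2\le t}(-1)^nd(n).\tag{1.1}$$
Following [4], put
$$R(T)=\int_0^TE^*(t)\,dt-\frac{3\pi}4T .$$
We prove the three theorems of [4], the first in a sharper form. Implied constants may depend on the arbitrarily small number $\varepsilon>0$, whose value can change from line to line.

**THEOREM 1.** *Let $0<\theta<1$, and suppose that $\Delta(x)\ll x^\theta$ and $E(x)\ll x^\theta$ for $x\ge1$. Then $R(T)\ll T^{1/3+\theta}$. In particular, unconditionally,*
$$R(T)\ll T^{809/1248+\varepsilon},\qquad \frac{809}{1248}=0.6482\ldots<\frac{593}{912}=0.6502\ldots\,.\tag{1.2}$$

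**THEOREM 2.** *There is an explicit cubic polynomial $P_3$, with leading coefficient $1/(972\pi)$, such that*
$$\int_0^TR^2(t)\,dt=T^2P_3(\log T)+O(T^{11/6+\varepsilon}).$$

**THEOREM 3.** *The fourth moment satisfies*
$$\int_0^TR^4(t)\,dt\ll T^{3+\varepsilon}.$$

The proofs in [4] subtract Voronoï's series for $\int\Delta^*$ from the formula of Hafner and Ivić [2] for $\int E$, and then estimate the exponential sums that remain. We start instead from Lemma 1, an exact identity between the two objects on the right of (1.1). Atkinson grouped the terms of $\sum a^{-s-it}b^{-s+it}$ according to $a-b$. Grouping them according to $a+b$ produces the alternating divisor sum at once. Theorem 1 then follows by partial summation, without exponential sums or stationary phase.

The numerical exponent in (1.2) comes from the published bounds
$$\Delta(x)\ll x^{131/416+\varepsilon}\quad\text{(Huxley [3])},\qquad E(x)\ll x^{131/416+\varepsilon}\quad\text{(Watt [10])}.$$
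These are deep, and we do not reprove them. Integrated directly they give only $R(T)\ll T^{1+\theta}$. The further saving of $T^{2/3}$ is proved here in full.

They take the place of a weaker estimate of Kolesnik, quoted as (3.6) in [4], and that argument also needs a stronger input to reach its stated exponent. Kolesnik's majorant is $T^\varepsilon(T^{-1/16}K^{173/152}+T^{1/16}K^{119/152})$, of which only the first term is retained in [4]. At the decisive length $K=T^{1/3}$ the two terms are $T^{289/912}$ and $T^{295/912}$. Thus the argument printed in the arXiv version yields $599/912$.

For Theorems 2 and 3 the only arithmetic facts quoted are classical. They are the bounds (see [9, Chapters 5 and 7])
$$\int_0^T|\zeta(\tfrac12+it)|^4dt\ll T^{1+\varepsilon},\qquad \zeta(\tfrac12+it)\ll(1+|t|)^{1/6+\varepsilon},\tag{1.3}$$
and the formula of Ramanujan and Wilson [11],
$$\sum_{n\le y}d^2(n)=\int_0^yp(\log z)\,dz+O(y^{1/2+\varepsilon})\qquad(y>0),\tag{1.4}$$
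where $p$ is a cubic with leading coefficient $\pi^{-2}$.

Several ideas are borrowed.

- Comparing $E$ with $\Delta^*$ through an integral transform goes back to Jutila [5]. Y. Yang [12] showed that $E$ and $\Delta$ are asymptotic integral transforms of one another.
- The continuation in Lemma 1 and the dissection in Lemma 3 are Atkinson's, in the smoothed form of Motohashi [7, §4.1]. Lemma 1 amounts to Motohashi's formula combined with Voronoï summation, although its proof needs neither.
- Lemma 4 is a smoothed version of the series used in [4]. The plan of treating its moments by diagonal terms and by a spacing estimate is also from [4].
- Lemma 5 and its method of proof belong to Robert and Sargos [8]. We include the case that is needed.

## 2. The necessary lemmas

Theorem 1 requires only Lemmas 1 and 2. We write $\hat f(t)=\int f(u)e^{itu}du$, $e(x)=e^{2\pi ix}$, $\sigma_z(n)=\sum_{q\mid n}q^z$ and
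$$u(v)=\log\frac{2+v}{2-v}\qquad(|v|<2),$$
so that $v=2\tanh(u/2)$.

**LEMMA 1.** *Let $g\in C_c^\infty(\mathbb R)$ be even. Put $G(v)=(1-v^2/4)^{-1/2}g(u(v))$ for $|v|<2$, and $G(v)=0$ otherwise. Then*
$$\int_0^\infty|\zeta(\tfrac12+it)|^2\hat g(t)\,dt=\pi\hat g(i/2)-\frac\pi4\hat G(0)+\pi\sum_{n\ge1}(-1)^nd(n)\hat G\Big(\frac{\pi n}2\Big).$$

**Proof.** For $\Re s>1$, Fourier inversion gives
$$Z(s):=\sum_{a,b\ge1}(ab)^{-s}g\Big(\log\frac ab\Big)=\frac1{2\pi}\int_{-\infty}^\infty\zeta(s+it)\zeta(s-it)\hat g(t)\,dt .$$
When $s$ crosses the line $\Re s=1$, the poles $t=\pm i(s-1)$ cross the path of integration. The continuation to $\Re s<1$ is therefore the same expression plus $2\zeta(2s-1)\hat g(i(s-1))$. Hence
$$Z(\tfrac12)=\frac1\pi\int_0^\infty|\zeta(\tfrac12+it)|^2\hat g(t)\,dt-\hat g(i/2).$$

Next let $G_s(v)=(1-v^2/4)^{-s}g(u(v))$, extended by zero, so that $G_s\in C_c^\infty(-2,2)$. The general term of $Z(s)$ is
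$$\Big(\frac{a+b}2\Big)^{-2s}G_s\Big(\frac{2(a-b)}{a+b}\Big).\tag{2.1}$$
Fix $q=a+b$. By Poisson's formula,
$$\sum_{a\in\mathbb Z}G_s\Big(\frac{4a}q-2\Big)=\frac q4\sum_{k\in\mathbb Z}(-1)^{kq}\hat G_s\Big(\frac{\pi kq}2\Big).$$
Summing over $q$ and collecting the terms with $|k|q=n$, we get
$$Z(s)=4^{s-1}\Big\{\zeta(2s-1)\hat G_s(0)+2\sum_{n\ge1}(-1)^n\sigma_{1-2s}(n)\hat G_s\Big(\frac{\pi n}2\Big)\Big\}.$$
The series is entire in $s$, because $\hat G_s$ decays rapidly. Thus
$$Z(\tfrac12)=-\tfrac14\hat G(0)+\sum_{n\ge1}(-1)^nd(n)\hat G(\pi n/2),\tag{2.2}$$
and the lemma follows. ∎

Fix a real even function $\varphi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Then $k=\hat\varphi/2\pi$ is an even Schwartz function with integral $1$. For $1\le H\le T$ we choose
$$g(u)=\varphi(Hu)\frac{1-\cos Tu}{\pi u^2},\qquad h=G-g.\tag{2.3}$$
The function $h\in C_c^\infty(-1,1)$ is even, and $h(0)=0$. Let $J(x)=\int_0^{|x|}E^*(t)\,dt$.

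**LEMMA 2.** *We have $R(T)=S-\rho+O(H)$, where*
$$S=\pi\sum_{n\ge1}(-1)^nd(n)\hat h\Big(\frac{\pi n}2\Big),\qquad \rho=\int k(y)\{J(T+Hy)-J(T)-J(Hy)\}\,dy .$$

**Proof.** By (1.1) and Lemma 1,
$$\int_0^\infty\hat g\,dE^*=\pi\hat g(i/2)-\frac\pi4\hat G(0)+S.\tag{2.4}$$
The Fourier transform of the Fejér kernel gives $\hat g(t)=\int k(y)(T-|t-Hy|)_+dy$. The measure $J''$ is the even extension of $dE^*$, and
$$\int(T-|t-x|)_+J''(dt)=J(x+T)+J(x-T)-2J(x).$$
As $J$ and $k$ are even, the left side of (2.4) equals $J(T)+\rho$.

On the right side, $\hat g(i/2)=\int g(u)\cosh(u/2)\,du$ and $\hat G(0)=\int g(u)\operatorname{sech}(u/2)\,du$. Since $g(u)\ll u^{-2}$, both differ from $\hat g(0)=T+O(H)$ by $O(1/H)$. So the right side is $(\pi-\pi/4)T+S+O(H)$. ∎

For the moments we expand $S$ by a form of Voronoï's summation formula. It comes from the other grouping of the same double series.

**LEMMA 3.** *If $h\in C_c^\infty(-2,2)$ is even and $h(0)=0$, then*
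$$\sum_{n\ge1}(-1)^nd(n)\hat h\Big(\frac{\pi n}2\Big)=\frac{\hat h(0)}4-\int_0^\infty h(v)\frac{dv}v+4\sum_{n\ge1}(-1)^nd(n)\int_0^\infty h(v)\cos\frac{2\pi n}v\,\frac{dv}v .$$

**Proof.** In the proof of Lemma 1 take the test function for which $G=h$. The terms with $a=b$ vanish. Let $F_s(y)=y^{-2s}G_s(1/y)$ for $y>1/2$, and $F_s(y)=0$ otherwise. This function is smooth, and it and its derivatives are $O(y^{-2\Re s-2})$. Grouping the terms (2.1) by $q=|a-b|$ and applying Poisson's formula, we obtain
$$Z(s)=2\sum_{q\ge1}q^{-2s}\sum_{b\in\mathbb Z}F_s\Big(\frac bq+\frac12\Big)=2\zeta(2s-1)\int F_s(y)\,dy+4\sum_{n\ge1}(-1)^n\sigma_{1-2s}(n)\int F_s(y)\cos(2\pi ny)\,dy.$$
The last expression continues to $\Re s>0$. Put $s=1/2$ and $y=1/v$, and compare with (2.2). ∎

Let $X$ be large, $N=X^{2/3}$, and $\|f\|_j^j=X^{-1}\int_X^{2X}|f(T)|^jdT$. Define
$$\lambda_n=\sqrt{8\pi n},\qquad \psi_n(x)=4x^2\int_0^{\sqrt{\pi n/2}/x}\big(\sqrt{1+y^2}-1\big)\,dy,$$
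$$r_n(x)=\sin(\lambda_nx+\psi_n(x)-\pi/4)-\sin(\lambda_nx-\pi/4).$$
For $n\ll N$ and $x\asymp\sqrt X$ we have
$$\psi_n(x)=\kappa n^{3/2}x^{-1}\big(1+O(n/x^2)\big),\qquad\kappa=\tfrac16\sqrt{2\pi^3}.\tag{2.5}$$
The bracket is a power series in $n/x^2$, so (2.5) may be differentiated in $x$ and $n$.

We shall use the ordinary stationary phase formula
$$\int A(y)e^{i\Lambda f(y)}dy=\Big(\frac{2\pi}{\Lambda f''(y_0)}\Big)^{1/2}A(y_0)e^{i\Lambda f(y_0)+i\pi/4}+O(\Lambda^{-3/2}).$$
It holds uniformly when $A$ is supported in a fixed compact interval containing $y_0$, on which $A$ and $f$ have bounded derivatives of each order, $f''\gg1$ and $f'(y_0)=0$.

**LEMMA 4.** *For $X\le T\le2X$ put*
$$R_0(T)=cT^{3/4}\sum_{n\le N}w_nr_n(\sqrt T),\qquad w_n=(-1)^nd(n)n^{-5/4}\varphi\big(\sqrt{n/N}\big),\qquad c=2^{-1/4}\pi^{-3/4}.$$
*Then $\|R-R_0\|_2\ll X^{1/3+\varepsilon}$ and $\|R-R_0\|_4\ll X^{1/2+\varepsilon}$.*

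**Proof.** Use Lemma 2 with $H=(T/2\pi N)^{1/2}\asymp X^{1/6}$.

We first bound $\rho$. Since $E^*(t)\ll(1+t)^{1+\varepsilon}$, the term $J(Hy)$ contributes $O(H^{2+\varepsilon})$. As $k$ is even, the rest is
$$\tfrac12\int k(y)\{J(T+Hy)+J(T-Hy)-2J(T)\}\,dy .$$
The range $H|y|>Y:=X^{1/6+\varepsilon}$ is negligible. Elsewhere the second difference is at most $Y$ times the variation of $E^*$ on $[T-Y,T+Y]$. By (1.1),
$$\rho\ll Y\int_{-Y}^Y|\zeta(\tfrac12+iT+it)|^2dt+Y^2X^\varepsilon .$$
By (1.3), the fourth and eighth moments of $\zeta$ up to height $3X$ are $O(X^{1+\varepsilon})$ and $O(X^{5/3+\varepsilon})$. Minkowski's inequality now gives $\|\rho\|_2\ll X^{1/3+\varepsilon}$ and $\|\rho\|_4\ll X^{1/2+\varepsilon}$.

It remains to show that $S=R_0(T)+O(X^{1/4+\varepsilon})$. Apply Lemma 3 to $h=G-g$, substituting $v=2\tanh(u/2)$ in the integrals containing $G$. We have $\hat h(0)\ll1$ and
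$$\int_0^\infty h(v)\frac{dv}v=\int_0^\infty g(u)\Big(\frac1{2\sinh(u/2)}-\frac1u\Big)du\ll\int_0^1\min(T^2,u^{-2})\,u\,du\ll\log T .$$
Hence $S=4\pi\sum(-1)^nd(n)(I_n-I_n')+O(\log T)$, with the improper integrals
$$I_n=\int_0^\infty g(u)\frac{\cos(\pi n\coth(u/2))}{2\sinh(u/2)}\,du,\qquad I_n'=\int_0^\infty g(u)\frac{\cos(2\pi n/u)}u\,du .$$

Cut each integral smoothly into dyadic pieces $u\asymp U\ll1/H$, and insert (2.3). The amplitudes have $j$-th derivatives $O(U^{-3-j})$. Up to sign the phases are $\Phi$ and $Tu\pm\Phi$, where $\Phi$ is $\pi n\coth(u/2)$ or $2\pi n/u$. Their derivatives are $\gg n/U^2$ in absolute value, except for $Tu+\Phi$ when $U\asymp\sqrt{n/T}$. Three integrations by parts bound each non-exceptional piece by $O(Un^{-3})$, so these pieces total $O(n^{-3})$.

The exceptional pieces occur only for $n\ll N$. For $I_n'$ the stationary point is $v_n=\sqrt{2\pi n/T}$. There the phase is $\lambda_n\sqrt T$, its second derivative is $2T/v_n$, and $Hv_n=\sqrt{n/N}$. For $I_n$ the stationary point is $2\operatorname{arsinh}(v_n/2)=v_n(1+O(n/T))$. There the phase is $\lambda_n\sqrt T+\psi_n(\sqrt T)$, and its second derivative is $(2T/v_n)(1+O(n/T))$. Stationary phase, with $u=v_ny$ and $\Lambda=\sqrt{nT}$, gives
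$$4\pi(I_n-I_n')=cT^{3/4}n^{-5/4}\Big\{\varphi\big(\sqrt{n/N}\big)r_n(\sqrt T)+O\big(n/T+(nT)^{-1/2}\big)\Big\}.$$
The errors, multiplied by $d(n)$ and summed over $n\ll N$, are $O(X^{1/4+\varepsilon})$. ∎

The last lemma is used only for Theorem 3.

**LEMMA 5** (Robert–Sargos). *Let $K\ge1/2$ and $|a_n|\le1$, and let $I$ be an interval of length $L$. Suppose that $W(x,\nu)\ll1$ and $\partial W/\partial\nu\ll1/K$ for $x\in I$ and $K\le\nu\le2K$. Then*
$$\frac1L\int_I\Big|\sum_{K<n\le2K}a_nW(x,n)e^{i\lambda_nx}\Big|^4dx\ll K^\varepsilon\big(K^2+K^{7/2}/L\big).$$

**Proof.** For $\alpha\in\{\frac12,-1\}$ let $\xi_n=(n/K)^\alpha$. Let $\mathcal N_\alpha(K,Y)$ count the integer quadruples in $(K,2K]$ with $|\xi_{n_1}+\xi_{n_2}-\xi_{n_3}-\xi_{n_4}|\le1/Y$. Let $\omega$ be a majorant of the indicator of $(1,2]$, compactly supported in $(0,\infty)$. If $|I|\ll Y$, then
$$\int_I\Big|\sum_{K<n\le2K}a_nW(y,n)e(y\xi_n)\Big|^4dy\ll Y\mathcal N_\alpha(K,Y)\ll\int_0^Y\Big|\sum_n\omega(n/K)e(y\xi_n)\Big|^4dy.\tag{2.6}$$
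For the first inequality, remove $W$ by partial summation and Minkowski's inequality, and majorize the indicator of $I$ by Fejér kernels with spectrum in $[-1/Y,1/Y]$. For the second, insert the weight $(1-2|y|/Y)_+$, whose Fourier transform is non-negative.

Taking $\omega$ to be the indicator shows that $Y\mathcal N_\alpha(K,Y)\ll Y_1\mathcal N_\alpha(K,Y_1)$ for $Y\le Y_1$. Also $\mathcal N_\alpha$ decreases with $Y$. So it suffices to prove $\mathcal N_\alpha(K,K^2)\ll K^{2+\varepsilon}$ for large $K$, and then to use (2.6) with $\alpha=\frac12$ and $Y\asymp L\sqrt K$.

Suppose that $\mathcal N_\alpha(K,K^2)\ll K^{2+\delta}$ for both $\alpha$, as is trivially true for $\delta=2$. Take $\omega$ smooth, and call the last sum in (2.6) $\Sigma(y)$. If $y\le c_0K$ with $c_0$ small, Poisson's formula and integration by parts give $\Sigma(y)\ll K/(1+y)$.

If $V<y\le2V$ with $c_0K\le V\le K^2$, Poisson's formula and stationary phase give
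$$\Sigma(y)=Ky^{-1/2}\sum_{m\ge1}\omega_1(mK/y)\,e\big(c_\alpha y(mK/y)^\beta\big)+O(1),\qquad\beta=\frac\alpha{\alpha-1}\in\{-1,\tfrac12\}.$$
Here $c_\alpha\ne0$ and $\omega_1\in C_c^\infty(0,\infty)$. Thus $m\asymp V/K$, and $V\ge(V/K)^2$. Split the sum into $O(1)$ dyadic blocks, and take $y(V/y)^\beta$ as the variable of integration. Then (2.6) and the hypothesis for $\beta$ give
$$\int_V^{2V}|\Sigma(y)|^4dy\ll K^4V^{-1}(V/K)^{2+\delta}=VK^2(V/K)^\delta .$$
Consequently, for $K\le Y\le K^2$,
$$\mathcal N_\alpha(K,K^2)\le\mathcal N_\alpha(K,Y)\ll K^4/Y+K^2(Y/K)^\delta .$$
The choice $Y=K^{(2+\delta)/(1+\delta)}$ replaces $\delta$ by $\delta/(1+\delta)$. Finitely many repetitions make $\delta<\varepsilon$. ∎

## 3. Proof of Theorem 1

Take $H=T^{1/3}$ in Lemma 2. By hypothesis, both $E^*(t)$ and $D(t):=2\pi\Delta^*(t/2\pi)$ are $O((1+t)^\theta)$. Hence $\rho\ll HT^\theta$, and it remains to bound $S$.

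The choice of $H$ makes $T(u(v)-v)$ bounded on the support of $h$, so that $\hat h$ is essentially a bump of width $H$ at $T$. Precisely, for $t\ge0$ and $j=0,1$,
$$H^j\hat h^{(j)}(t)\ll H\Big(1+\frac{|t-T|}H\Big)^{-4}+H^{-1}\Big(1+\frac tH\Big)^{-4}.\tag{3.1}$$
To see this, put $z=Hv$ and $u=u(v)$. By (2.3),
$$h(v)=\frac{H^2}\pi\,\Re\big\{B_0(z)-e^{iTv}B_T(z)\big\},\qquad B_\tau(z)=\frac1{z^2}\Big\{\varphi(Hu)\,\frac{(v/u)^2}{\sqrt{1-v^2/4}}\,e^{i\tau(u-v)}-\varphi(z)\Big\}.$$
The function $B_\tau$ is supported in $|z|\le1$. On that interval, for $0\le\tau\le H^3$,
$$Hu=z+H^{-2}z^3O(1),\qquad\frac{(v/u)^2}{\sqrt{1-v^2/4}}=1+H^{-2}z^2O(1),\qquad\tau(u-v)=\tau H^{-3}z^3O(1),$$
where each $O(1)$ is a fixed analytic function of $z/H$. So $B_\tau$ and all its derivatives are $O(H^{-2}+\tau H^{-3})$. Taking Fourier transforms gives (3.1).

By the definition of $\Delta^*$ and partial summation,
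$$S=\int_0^\infty\hat h(t)\Big(\log\frac t{2\pi}+2\gamma\Big)dt-\int_0^\infty\hat h'(t)D(t)\,dt .$$
By (3.1), the second integral is $O(HT^\theta)$. Since $\int_0^\infty\hat h(t)\,dt=\pi h(0)=0$, the first equals $\int_0^\infty\hat h(t)\log(t/T)\,dt$. By (3.1) again, this is $O(H^3/T+\log T)=O(\log T)$.

Thus $R(T)\ll T^{1/3+\theta}$. The value $\theta=131/416+\varepsilon$ gives (1.2). ∎

## 4. Proof of Theorem 2

With $T=x^2$,
$$\int_X^{2X}R_0^2(T)\,dT=2c^2\sum_{m,n\le N}w_mw_n\int_{\sqrt X}^{\sqrt{2X}}x^4r_m(x)r_n(x)\,dx .$$
Let $\eta_n=\min(1,n^{3/2}X^{-1/2})$, so that $\eta_n\le n^{1/2}X^{-1/6}$. Each $r_n$ is a sum of at most four terms
$$A(x)\exp\big(\pm i(\lambda_nx+\alpha\psi_n(x))\big),\qquad\alpha\in\{0,1\},\quad A\ll\eta_n,\quad A'\ll\eta_nX^{-1/2}.$$
For $n>X^{1/3}$ this is the definition of $r_n$. For $n\le X^{1/3}$ it follows from (2.5) and
$$r_n(x)=\Im\big\{(e^{i\psi_n(x)}-1)e^{i(\lambda_nx-\pi/4)}\big\}.\tag{4.1}$$

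Consider first the terms with $m<n$. Up to sign, the phases in $r_mr_n$ have derivative $\lambda_n\pm\lambda_m+O(n^{3/2}/X)$, and this derivative has variation $O(n^{3/2}/X)$. If $n-m>Cn^2/X$ with $C$ a large constant, the derivative is $\gg(n-m)/\sqrt n$. One integration by parts bounds the contribution of these terms by
$$X^{2+\varepsilon}\sum_{m<n\le N}\frac{\eta_m\eta_n\sqrt n}{(mn)^{5/4}(n-m)}\ll X^{5/3+\varepsilon}\sum_{m<n\le N}\frac{m^{-3/4}n^{-1/4}}{n-m}\ll X^{5/3+\varepsilon}.$$
For each $n$ there remain at most $Cn^2/X$ values of $m<n$, all at least $n/2$. Their trivial contribution is
$$\ll X^{5/2+\varepsilon}\sum_{n\le N}n^{-5/2}\frac{n^2}X\ll X^{11/6+\varepsilon}.$$

On the diagonal,
$$r_n^2=(1-\cos\psi_n)\big(1+\sin(2\lambda_nx+\psi_n)\big).$$
The function $(1-\cos\psi_n)e^{i\psi_n}$ has size and variation $O(n^{3/2}X^{-1/2})$. Integrating by parts against $e^{2i\lambda_nx}$, we see that the terms with the sine contribute $\ll X^{3/2}\sum d^2(n)n^{-3/2}\ll X^{3/2}$. We are left with the integral over $[X,2X]$ of
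$$c^2T^{3/2}\sum_{n\le N}w_n^2\big(1-\cos\psi_n(\sqrt T)\big).\tag{4.2}$$

Put $F(y)=y^{-5/2}\big(1-\cos(\kappa y^{3/2}T^{-1/2})\big)$. By (2.5), the sum in (4.2) differs from $\sum_{n\ge1}d^2(n)F(n)$ by
$$\ll X^\varepsilon(NX^{-3/2}+N^{-3/2})\ll X^{-5/6+\varepsilon}.$$
Since $F'(y)\ll\min(y^{-1/2}T^{-1},\,y^{-2}T^{-1/2})$, partial summation and (1.4) give
$$\sum_{n\ge1}d^2(n)F(n)=\int_0^\infty F(y)p(\log y)\,dy+O(T^{-2/3+\varepsilon}).$$
Substitute $z=\kappa y^{3/2}T^{-1/2}$, and note that $c^2\kappa=1/6$. Then (4.2) equals $TQ(\log T)+O(T^{5/6+\varepsilon})$, where
$$Q(y)=\frac19\int_0^\infty p\Big(\frac y3+\frac23\log\frac z\kappa\Big)\frac{1-\cos z}{z^2}\,dz .$$
This is a cubic, independent of $X$, with leading coefficient $\frac19\cdot\frac1{27\pi^2}\cdot\frac\pi2=\frac1{486\pi}$.

In particular $\|R_0\|_2\ll X^{1/2+\varepsilon}$. Lemma 4 and the Cauchy–Schwarz inequality now yield
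$$\int_X^{2X}R^2(T)\,dT=\int_X^{2X}TQ(\log T)\,dT+O(X^{11/6+\varepsilon}).$$
Summing over dyadic intervals proves the theorem, with $T^2P_3(\log T)=\int_0^TtQ(\log t)\,dt$. ∎

## 5. Proof of Theorem 3

By Lemma 4 and dyadic summation, it suffices to show that $\|R_K\|_4^4\ll X^{2+\varepsilon}$, where $R_K$ is the part of $R_0$ with $K<n\le2K$ and $1/2\le K\le N$. We again put $T=x^2$ and use (4.1).

If $K\le X^{1/3}$, apply Lemma 5 on $[\sqrt X,\sqrt{2X}]$ with $W(x,n)=(e^{i\psi_n(x)}-1)/\eta_K$. This gives
$$\|R_K\|_4^4\ll X^{3+\varepsilon}K^{-5}\eta_K^4\big(K^2+K^{7/2}X^{-1/2}\big)\ll X^{1+\varepsilon}K^3\ll X^{2+\varepsilon}.$$

If $K>X^{1/3}$, cut the range of $x$ into equal intervals of length $L\asymp XK^{-3/2}$, and treat the terms $e^{i\psi_n(x)}$ and $1$ in (4.1) separately. For the second take $W=1$. For the first, on an interval containing $x_0$, absorb $e^{i\psi_n(x_0)}$ into $a_n$ and take $W(x,n)=e^{i(\psi_n(x)-\psi_n(x_0))}$. By (2.5), $\partial W/\partial n\ll LK^{1/2}/X\ll1/K$. Lemma 5 therefore gives
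$$\|R_K\|_4^4\ll X^{3+\varepsilon}K^{-5}\big(K^2+K^5/X\big)\ll X^{2+\varepsilon}.$$
This proves the theorem. ∎
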